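\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zloc}{\mathbb{Z}_{(p)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BR}{\mathit{BR}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\nchyp}{\operatorname{nchyp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Regulator constants of integral representations\\ by counting fixed points}
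\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$ and a finite group $G$ with cyclic Sylow $p$-subgroups. Torzewski proved that regulator constants pair Brauer relations with permutation lattices non-degenerately, once the formal kernels are removed. He deduced that, under a further hypothesis on $G$, a rationally self-dual $\Z_p[G]$-lattice is determined by its character, its regulator constants and its Yakovlev diagram. We give short proofs of both theorems. An orbit count expresses the pairing as minus a sum of squares, so that it is negative definite and no matrix has to be computed. The same count shortens the proof of Torzewski's non-vanishing theorem for the Artin relation of an arbitrary finite group.
\end{abstract}

\tableofcontents

\section{Introduction}

The regulator constants of Dokchitser--Dokchitser \cite{DD} compare the covolumes of the fixed sublattices of an integral representation. Torzewski \cite{Tor} investigated how much of the representation they remember. We begin with his results; full definitions are in Section \ref{prelim}.

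Take a finite group $G$ and a prime $p$. A rational combination of $G$-sets is a \emph{Brauer relation} in characteristic $0$, or $p$, if its virtual permutation module over $\Q$, or $\F_p$, is zero. These relations form spaces $\BR_0(G)\supseteq\BR_p(G)$. To $\theta\in\BR_0(G)$ and a $\Z_p[G]$-lattice $M$ with $M\otimes\Q_p$ self-dual one attaches the valuation $v_p(C_\theta(M))$ of the regulator constant.

Inside the rational representation ring $A(\Z_p[G])$, write $A(\Z_p[G],\perm)$ for the span of the lattices $\Z_p[G/H]$, and $A(\Z_p[G],\cyc)$ for the span of those with $H$ cyclic. Then $v_p(C_{(-)}(-))$ induces the \emph{permutation pairing}
\[
\BR_0(G)/\BR_p(G)\ \times\ A(\Z_p[G],\perm)/A(\Z_p[G],\cyc)\longrightarrow\Q .
\]
Sending a relation to its virtual permutation lattice identifies the first space with the second (Lemma \ref{basis}).

\begin{thm}\label{intro1}
If the Sylow $p$-subgroups of $G$ are cyclic, then the permutation pairing is non-degenerate. In fact it is symmetric and negative definite.
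\end{thm}

Non-degeneracy and symmetry are due to Torzewski \cite[Thm.\ 4.1 and \S3.2]{Tor}. He reduces to the groups $C_{p^k}\rtimes C_n$, finds the matrix of the pairing by enumerating double cosets, and evaluates a determinant of greatest common divisors by induction on prime factors. We replace these three steps with one identity. Let $P_0<\dots<P_r$ be the subgroups of a Sylow $p$-subgroup, with $|P_i|=p^i$, and put $N_i=N_G(P_i)$. Then, for every $G$-set $Z$,
\begin{equation}\label{key}
\sum_{z\in G\backslash Z}v_p(|G_z|)\;=\;\sum_{i=1}^r\#\{\text{$N_i$-orbits on $Z^{P_i}$}\}.
\end{equation}
Up to sign, the pairing is the left side evaluated on a product of two virtual $G$-sets. The right side is a positive combination of numbers of fixed points, and these are multiplicative. So the value on the diagonal is minus a sum of squares.

The second result concerns the Artin relation $\theta_G$, which differs from the one-point $G$-set by a combination of $G$-sets with cyclic stabilisers. We state it in the precise form of \cite[Thm.\ 5.1]{Tor}.

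\begin{thm}\label{intro2}
Let $G$ be any finite group and $\one$ the trivial $\Z_p[G]$-lattice. If $G$ has a non-cyclic $p$-hypo-elementary subgroup, then $v_p(C_{\theta_G}(\one))\le -p/|G|$. Otherwise $v_p(C_{\theta_G}(\one))=0$.
\end{thm}

The main theorem of \cite{Tor} combines Theorem \ref{intro1} with the \emph{Yakovlev diagram}
\begin{equation}\label{diagram}
H^1(P_r,M)\rightleftarrows H^1(P_{r-1},M)\rightleftarrows\cdots\rightleftarrows H^1(P_0,M)
\end{equation}
of a lattice $M$. The arrows are restriction and corestriction, and $H^1(P_i,M)$ carries its action of $N_i$. Write $A(\Zloc[G],\triv)\subseteq A(\Z_p[G])$ for the span of the completions of direct summands of permutation $\Zloc[G]$-lattices.

\begin{thm}[{\cite[Thms.\ 1.3, 6.8]{Tor}}]\label{intromain}
Suppose that $G$ has cyclic Sylow $p$-subgroups and that $A(\Zloc[G],\triv)=A(\Z_p[G],\perm)$. Two rationally self-dual $\Z_p[G]$-lattices $M,M'$ are isomorphic if and only if
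\begin{enumerate}[i)]
\item $M\otimes\Q_p\cong M'\otimes\Q_p$,
\item $v_p(C_{\theta_H}(M))=v_p(C_{\theta_H}(M'))$ for the Artin relation $\theta_H$ of each non-cyclic $p$-hypo-elementary subgroup $H\le G$,
\item their Yakovlev diagrams are isomorphic.
\end{enumerate}
\end{thm}

No result of \cite{Tor} is assumed. Beyond textbook group theory and homological algebra, we quote two general facts which are also inputs there: Conlon's criterion for isomorphism of permutation modules, and the independence of regulator constants from the choice of a bilinear form. Theorem \ref{intromain} also needs a theorem of Yakovlev \cite{Yak}. This is quoted in \cite{Tor}, but we include a short proof.

The ingredients of \eqref{key} are classical: it is the Frattini argument, and the action of $N_G(Q)$ on the fixed points of a $p$-subgroup $Q$ is a standard tool for permutation modules \cite{Sco}. Our contribution is its use to diagonalise the pairing. The passage from Theorem \ref{intro1} to Theorem \ref{intromain} follows Torzewski's in outline, as does part of the proof of Theorem \ref{intro2}. Regulator constants have since been studied through Hecke algebras \cite{BP} and cohomology \cite{Cap}, but we know of no other proof of Theorem \ref{intro1} than the original one.

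\medskip
\noindent\textbf{Outline:} Section \ref{prelim} contains the definitions and two formal lemmas. Theorems \ref{intro1}, \ref{intro2} and \ref{intromain} are proved in Sections \ref{definite}, \ref{artin} and \ref{lattices} respectively; the last two of these sections are independent of each other. In Section \ref{example} we recover the matrices of \cite{Tor} in an example.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

All $G$-sets are finite, and $G_z$ is the stabiliser of a point $z$. An $R[G]$-\emph{lattice} is an $R[G]$-module which is finitely generated and free over $R$. It has \emph{trivial source} if it is a direct summand of a permutation lattice $R[X]$.

The space $A(R[G])$ is generated over $\Q$ by the isomorphism classes of lattices, with relations $[M\oplus M']=[M]+[M']$. By the Krull--Schmidt theorem, two $\Z_p[G]$-lattices with the same class in $A(\Z_p[G])$ are isomorphic.

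A group is \emph{$p$-hypo-elementary} if it has a normal $p$-subgroup with cyclic quotient. Equivalently, its Sylow $p$-subgroup is normal with cyclic quotient. We choose representatives $\nchyp_p(G)$ for the conjugacy classes of non-cyclic $p$-hypo-elementary subgroups of $G$.

\subsection{Brauer relations}

Let $B(G)$ be the Burnside ring of $G$, tensored with $\Q$. It has a basis of transitive $G$-sets $[H]:=G/H$, with $H$ taken up to conjugacy, and its product is the cartesian product. Let $B_\cyc(G)$ be the span of the $[H]$ with $H$ cyclic. For $K\le G$, the \emph{mark} at $K$ is the ring homomorphism
\[
f_K\colon B(G)\to\Q,\qquad f_K(X)=|X^K|\ \text{ for a $G$-set }X .
\]
The spaces $\BR_0(G)$ and $\BR_p(G)$ are the kernels of the maps from $B(G)$ to $A(\Q[G])$ and $A(\F_p[G])$ which take permutation modules.

\begin{thm}[Conlon \cite{Con}; see also {\cite[\S81]{CR}}]\label{conlon}
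For $G$-sets $X,Y$, the following are equivalent: $\F_p[X]\cong\F_p[Y]$; $\Z_p[X]\cong\Z_p[Y]$; $|X^K|=|Y^K|$ for all $p$-hypo-elementary $K\le G$.
\end{thm}

Hence $A(\Z_p[G],\perm)=B(G)/\BR_p(G)$. Character theory and Theorem \ref{conlon} give, respectively,
\begin{equation}\label{marks}
\begin{aligned}
\theta\in\BR_0(G)&\iff f_K(\theta)=0\text{ for all cyclic }K,\\
\theta\in\BR_p(G)&\iff f_K(\theta)=0\text{ for all $p$-hypo-elementary }K.
\end{aligned}
\end{equation}
Note also that the marks of an element of $B_\cyc(G)$ vanish at all non-cyclic subgroups.

\begin{lemma}\label{basis}
\begin{enumerate}[i)]
\item We have $B(G)=\BR_0(G)\oplus B_\cyc(G)$. In particular, the natural map $\BR_0(G)/\BR_p(G)\to A(\Z_p[G],\perm)/A(\Z_p[G],\cyc)$ is an isomorphism.
\item Let $\theta_H$ be the component of $[H]$ in $\BR_0(G)$. The $\theta_H$ with $H\in\nchyp_p(G)$ form a basis of $\BR_0(G)/\BR_p(G)$.
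\end{enumerate}
\end{lemma}

\begin{proof}
The mark $f_K([H])$ is non-zero exactly when $K$ is conjugate to a subgroup of $H$. So for any list of pairwise non-conjugate subgroups, ordered by size, the square matrix $(f_K([H]))$ is triangular and invertible. By \eqref{marks}, the list of cyclic subgroups gives i). The list $\nchyp_p(G)$ gives ii), because $f_K(\theta_H)=f_K([H])$ for non-cyclic $K$.
\end{proof}

Part i) is Artin's induction theorem, and $\theta_H$ is the \emph{Artin relation} of $H$. By uniqueness, forming it in $B(H)$ and inducing to $G$, as in \cite{Tor}, gives the same element.

\subsection{Regulator constants}

\begin{mydef}
A $\Z_p[G]$-lattice $M$ is \emph{rationally self-dual} if $M\otimes\Q_p$ has a non-degenerate $G$-invariant bilinear form $\beta$. For such an $M$ and for $\theta=\sum n_H[H]\in\BR_0(G)$ with $n_H\in\Z$, the \emph{regulator constant} is
\[
C_\theta(M)=\prod_H\det\Big(\tfrac1{|H|}\beta\big|_{M^H}\Big)^{n_H}\in\Q_p^\times/(\Z_p^\times)^2 .
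\]
\end{mydef}

This does not depend on $\beta$ \cite[Thm.\ 2.17]{DD}. Its valuation is therefore additive in $M$ as well as in $\theta$, and we extend it $\Q$-bilinearly.

\begin{notat}
We abbreviate $v_p(C_\theta(M))$ to $\la\theta,M\ra$. For $x\in B(G)$, we write $\la\theta,x\ra$ for the value on the virtual permutation lattice of $x$. Let $\lambda\colon B(G)\to\Q$ be the linear map with $\lambda([H])=v_p(|H|)$. Thus $\lambda(Z)$ is the left side of \eqref{key}.
\end{notat}

The next lemma restates the usual double coset formula for regulator constants of permutation modules (cf.\ \cite[\S2]{DD}, \cite[\S3.2]{Tor}).

\begin{lemma}\label{product}
For $\theta\in\BR_0(G)$ and $x\in B(G)$, we have $\la\theta,x\ra=-\lambda(\theta x)$.
\end{lemma}

\begin{proof}
We may take $x$ to be a $G$-set $X$. Choose $\beta$ making $X$ orthonormal. The sums over the $H$-orbits form an orthogonal basis of $\Z_p[X]^H$, and the orbit of $y$ contributes $|Hy|/|H|=1/|H_y|$ to the determinant of $\frac1{|H|}\beta$. The $H$-orbits on $X$ correspond to the $G$-orbits on $G/H\times X$, with the same stabilisers. So this determinant has valuation $-\lambda([H]\cdot X)$. Now sum over the terms of $\theta$.
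\end{proof}

\section{Definiteness of the permutation pairing}\label{definite}

Here $G$ has a cyclic Sylow $p$-subgroup $P$ of order $p^r$. As in the introduction, $P_i\le P$ has order $p^i$ and $N_i=N_G(P_i)$. We first prove \eqref{key}, in terms of marks.

\begin{lemma}\label{count}
For all $x\in B(G)$,
\[
\lambda(x)=\sum_{i=1}^r\frac1{|N_i|}\sum_{g\in N_i}f_{P_i\la g\ra}(x).
\]
\end{lemma}

\begin{proof}
By linearity, take $x$ to be $Z=G/H$. By the orbit-counting lemma, the $i$th term is the number of $N_i$-orbits on $Z^{P_i}$. It suffices to show that this number is $1$ if $p^i$ divides $|H|$, and $0$ if not.

In a group with cyclic Sylow $p$-subgroups, any two subgroups of order $p^i$ are conjugate, by Sylow's theorems. Applying this to $G$, we see that $Z^{P_i}$ is non-empty exactly when $p^i$ divides $|H|$. Now suppose that $z$ and $gz$ both lie in $Z^{P_i}$. Then $P_i$ and $g^{-1}P_ig$ are subgroups of $G_z$, which also has cyclic Sylow $p$-subgroups. So $g^{-1}P_ig=hP_ih^{-1}$ for some $h\in G_z$. The element $gh$ lies in $N_i$ and sends $z$ to $gz$.
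\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Marks are multiplicative, so Lemmas \ref{product} and \ref{count} give
\begin{equation}\label{squares}
\la\theta,x\ra=-\sum_{i=1}^r\frac1{|N_i|}\sum_{g\in N_i}f_{P_i\la g\ra}(\theta)\,f_{P_i\la g\ra}(x)
\qquad(\theta\in\BR_0(G),\ x\in B(G)).
\end{equation}
Each $P_i\la g\ra$ is $p$-hypo-elementary. By \eqref{marks}, every summand vanishes if $\theta\in\BR_p(G)$, or if $x$ lies in $\BR_p(G)$ or $B_\cyc(G)$. Thus the permutation pairing is well defined, and by Lemma \ref{basis} i) it is the symmetric form induced by \eqref{squares} on $\BR_0(G)/\BR_p(G)$.

Clearly $\la\theta,\theta\ra\le0$. Suppose that equality holds, so that the marks of $\theta$ vanish at all the $P_i\la g\ra$. Let $K$ be any $p$-hypo-elementary subgroup. If $p\nmid|K|$, then $K$ is cyclic. Otherwise we may conjugate $K$ so that its normal Sylow $p$-subgroup is $P_i$ with $i\ge1$, and then $K=P_i\la g\ra$ for some $g\in N_i$. In both cases $f_K(\theta)=0$. Hence $\theta\in\BR_p(G)$ by \eqref{marks}.
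\end{proof}

\begin{corol}\label{permdet}
Let $X,Y$ be $G$-sets with $\Q_p[X]\cong\Q_p[Y]$ and $\la\theta_H,X\ra=\la\theta_H,Y\ra$ for all $H\in\nchyp_p(G)$. Then $\Z_p[X]\cong\Z_p[Y]$.
\end{corol}

\begin{proof}
The element $\theta=X-Y$ lies in $\BR_0(G)$ and is orthogonal to the basis of Lemma \ref{basis} ii). So $\theta\in\BR_p(G)$ by Theorem \ref{intro1}, and Theorem \ref{conlon} applies.
\end{proof}

\begin{remark}
The hypothesis on $P$ cannot be dropped: the pairing is degenerate for $C_3\times C_3\times S_3$ at $p=3$ \cite[\S7.2]{Tor}.
\end{remark}

\section{The regulator constant of the Artin relation}\label{artin}

In this section $G$ is arbitrary and $r=v_p(|G|)$. Formula \eqref{average} below, and its use for non-cyclic Sylow subgroups, come from \cite[\S5.1]{Tor}, where it is derived by explicit Artin induction. Lemma \ref{count} replaces the enumeration of elements in \cite[\S5.2]{Tor}.

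\begin{proof}[Proof of Theorem \ref{intro2}]
Lemma \ref{product} gives $\la\theta_G,\one\ra=-\lambda(\theta_G)$. The mark $f_K(\theta_G)$ is $0$ for cyclic $K$ and $1$ for all other $K$. If all $p$-hypo-elementary subgroups are cyclic, then Lemma \ref{count} applies and gives $\lambda(\theta_G)=0$. From now on suppose that one of them is not cyclic, so that $r\ge1$.

For $g\in G$ of order $p^kn$ with $p\nmid n$, put $w(g)=k+\frac1{p-1}$ if $k\ge1$, and $w(g)=0$ if $k=0$. When $k\ge1$, the sum of $w$ over the generators of $\la g\ra$ is
\[
\varphi(n)\big(kp^k-(k-1)p^{k-1}\big),
\]
where $\varphi$ is Euler's function. This is a multiple of $p$, so $\sum_{g\in G}w(g)\in p\Z$. Summing it over the subgroups of a cyclic group $C$, we also find by telescoping that $w$ has mean $v_p(|C|)$ on $C$. By Frobenius reciprocity, it follows that
\[
\lambda(x)=\frac1{|G|}\sum_{g\in G}w(g)f_{\la g\ra}(x)\qquad\text{for }x\in B_\cyc(G).
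\]
Taking $x=[G]-\theta_G$, whose marks at cyclic subgroups are all $1$, we obtain
\begin{equation}\label{average}
\lambda(\theta_G)=r-\frac1{|G|}\sum_{g\in G}w(g)\ \in\ \frac p{|G|}\,\Z .
\end{equation}
It remains to see that $\lambda(\theta_G)>0$. If the Sylow $p$-subgroups are not cyclic, then $w(g)\le r-1+\frac1{p-1}\le r$ for all $g$, while $w(1)=0<r$, so this follows from \eqref{average}. If they are cyclic, then some $P_i\la g\ra$ is non-cyclic, and it follows from Lemma \ref{count}.
\end{proof}

\section{Yakovlev diagrams and the classification of lattices}\label{lattices}

We return to the hypothesis and notation of Section \ref{definite}. An isomorphism between the Yakovlev diagrams \eqref{diagram} of $M$ and $M'$ is a family of $\Z_p[N_i]$-isomorphisms $H^1(P_i,M)\to H^1(P_i,M')$ commuting with restriction and corestriction.

\begin{thm}[Yakovlev {\cite[Thm.\ 2.1]{Yak}}]\label{yak}
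If two $\Z_p[G]$-lattices $M,M'$ have isomorphic Yakovlev diagrams, then $M\oplus S\cong M'\oplus T$ for some trivial source lattices $S,T$.
\end{thm}

A reader who is content to quote this, as \cite{Tor} does, may omit Section \ref{yakproof}.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{intromain}]
The three conditions are clearly necessary, so assume that they hold. Adding a complement of $S$ to both sides in Theorem \ref{yak}, we obtain
\[
M\oplus\Z_p[X_0]\cong M'\oplus T
\]
with $X_0$ a $G$-set and $T$ of trivial source.

We claim that $[T]\in A(\Zloc[G],\triv)$. By i), we may regard $T$ as a full lattice in $\Q_p[X_0]$. It is then the completion of the $\Zloc[G]$-lattice $T_0=T\cap\Q[X_0]$. Choose a $G$-set $W$ and $G$-maps $T\to\Z_p[W]\to T$ whose composite is the identity. Since $\Hom_G$ commutes with completion, these are congruent modulo $p$ to $G$-maps $T_0\to\Zloc[W]\to T_0$. The new composite is the identity modulo $p$, and hence invertible. So $T_0$ has trivial source, as claimed.

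The hypothesis on $G$ now gives $m\ge1$ and $G$-sets $Y,Y'$ with $T^m\oplus\Z_p[Y']\cong\Z_p[Y]$. Let $X$ be the disjoint union of $Y'$ and $m$ copies of $X_0$. Then
\[
M^m\oplus\Z_p[X]\cong (M')^m\oplus\Z_p[Y].
\]
By i) and ii), the sets $X,Y$ satisfy the hypotheses of Corollary \ref{permdet}. Therefore $\Z_p[X]\cong\Z_p[Y]$, and $M\cong M'$ by the Krull--Schmidt theorem.
\end{proof}

\subsection{Proof of Yakovlev's theorem}\label{yakproof}

Yakovlev's own argument is surveyed in \cite[\S4]{Gar}. The one below combines standard tools: the resolutions of Colliot-Th\'el\`ene--Sansuc \cite{CTS} and Yoshida's description of cohomological Mackey functors as modules over an endomorphism ring \cite{Yos}. Torrecillas--Weigel \cite{TW} use the same circle of ideas, and we claim no originality for it. The first lemma is the $p$-adic form of a theorem of Endo--Miyata \cite{EM} (see also \cite[Thm.\ A]{TW}).

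Put $U=\bigoplus_{i=0}^r\Z_p[G/P_i]$, and write $L^*=\Hom(L,\Z_p)$ for the dual of a lattice $L$.

\begin{lemma}\label{coflasque}
A $\Z_p[G]$-lattice $L$ with $H^1(P_i,L)=0$ for all $i$ is a direct summand of a power of $U$.
\end{lemma}

\begin{proof}
As $p\nmid|G:P|$, the lattice $L$ is a summand of $\Z_p[G]\otimes_{\Z_p[P]}L$. So we may assume that $G=P$ and induct on $r$, the case $r=0$ being trivial. Inflation is injective on $H^1$, so the inductive hypothesis applies to the $\Z_p[P/P_1]$-lattice $L^{P_1}$.

Let $\nu=\sum_{g\in P_1}g$. The quotient $L/L^{P_1}$ is torsion-free and killed by $\nu$. It is therefore free, say of rank $n$, over the discrete valuation ring $\Z_p[P]/(\nu)\cong\Z_p[\zeta_{p^r}]$. Lifting a basis, and using $\nu\Z_p[P]\cong\Z_p[P/P_1]$, gives an exact sequence
\[
0\to\Z_p[P/P_1]^n\to L^{P_1}\oplus\Z_p[P]^n\to L\to0 .
\]
By Shapiro's lemma, $\Ext^1_P(L,\Z_p[P/P_1])=H^1(P_1,L^*)$. This group is Pontryagin dual to $\widehat H^{-1}(P_1,L)$, which is isomorphic to $H^1(P_1,L)=0$ because $P_1$ is cyclic. So the sequence splits.
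\end{proof}

\begin{proof}[Proof of Theorem \ref{yak}]
Take a copy of $\Z_p[G/P_i]$ for each member of a basis of $(M^*)^{P_i}$, for all $i$. Their sum $F$ maps to $M^*$, surjectively on $P_i$-invariants for each $i$. Permutation lattices have $H^1(P_i,F)=0$, so the kernel satisfies the hypothesis of Lemma \ref{coflasque}. Dualising, we get an exact sequence $0\to M\to S_0\to S_1\to0$ in which $S_0,S_1$ are summands of powers of $U$.

Let $E=\End_G(U)$ and $h=\Hom_G(U,-)$. Then $h(S_0)$ and $h(S_1)$ are projective right $E$-modules, and
\begin{equation}\label{resolution}
0\to h(M)\to h(S_0)\to h(S_1)\to\Ext^1_G(U,M)\to0
\end{equation}
is exact. By Shapiro's lemma, the last term is $\bigoplus_iH^1(P_i,M)$.

Its $E$-module structure is determined by the Yakovlev diagram. Indeed, $E$ is spanned by the maps $\Z_p[G/P_i]\to\Z_p[G/P_j]$ which send the coset $P_i$ to the sum of the cosets in a double coset $P_igP_j$. Write $P_i\cap gP_jg^{-1}=P_k$. Then $g^{-1}P_kg$ is the subgroup of $P_j$ of order $p^k$, so $g\in N_k$. The map therefore acts on cohomology as restriction from $P_j$ to $P_k$, followed by the action of $g$, followed by corestriction from $P_k$ to $P_i$.

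Hence $\Ext^1_G(U,M)\cong\Ext^1_G(U,M')$ as $E$-modules. Apply Schanuel's lemma to \eqref{resolution} and to the corresponding sequence for $M'$, with terms $S_0',S_1'$. This gives an isomorphism of $E$-modules
\[
h(M\oplus S_0'\oplus S_1)\cong h(M'\oplus S_0\oplus S_1').
\]
Finally, let $e\in E$ be the projection onto the summand $\Z_p[G/P_0]=\Z_p[G]$. For any lattice $L$ we have $h(L)e=L$, and the action of $eEe$ recovers that of $G$. So $M\oplus S_0'\oplus S_1\cong M'\oplus S_0\oplus S_1'$.
\end{proof}

\section{An example}\label{example}

Let $G=C_p\rtimes C_n$ with $p\nmid n$, and let $s$ be the order of the kernel of the action. For $d\mid n$, put $H_d=C_p\rtimes C_d$. The non-cyclic subgroups of $G$ are the $H_d$ with $d\nmid s$.

Here $r=1$ and $N_1=G$, and $P_1\la g\ra=H_d$ for a proportion $\varphi(d)/n$ of the elements $g$. The mark of $[H_a]$ at $H_d$ is $n/a$ if $d\mid a$, and is $0$ otherwise. So \eqref{squares} reads
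\[
\la\theta_{H_a},[H_b]\ra=-\frac n{ab}\sum_{\substack{d\mid\gcd(a,b)\\ d\nmid s}}\varphi(d)
=-\frac n{ab}\big(\gcd(a,b)-\gcd(a,b,s)\big).
\]
Up to scaling of rows and columns, this is the matrix whose determinant is evaluated in \cite[\S4.1]{Tor}. The middle expression displays it as a Gram matrix, in the manner of Smith's classical treatment of $(\gcd(a,b))$ \cite{Smi}. For the dihedral group of order $2p$, with $p$ odd, the only entry is $-1/2$.

\end{document}
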